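# The stable case of type C Weyl group multiple Dirichlet series, two rows at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beineke, Brubaker and Frechette defined multiple Dirichlet series of type $C_r$ as sums over Gelfand–Tsetlin patterns. Their main theorem says that, for covers of large degree $n$, these series equal the stable series of Brubaker, Bump and Friedberg. We deduce this from one elementary lemma about two rows of a pattern. The argument also corrects the lower bound on $n$: we show that the conclusion is false in every case allowed by the original bound but not by ours. As a supplement, we give a short direct proof of the Hamel–King identity, on which their theorem for $n=1$ rests.

## 1. Introduction

### Known results

Brubaker, Bump and Friedberg [2] constructed Weyl group multiple Dirichlet series for every root system and all sufficiently large $n$, and proved their continuation and functional equations. They also compared their coefficients with Gelfand–Tsetlin sums in type A. The main theorem of Beineke, Brubaker and Frechette [1, Theorem 1] is the corresponding comparison in type C. I know of two direct proofs.

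* The original proof [1, §4] attaches a Weyl group element to each stable pattern and counts maximal entries by two permutation statistics. It splits the inversion set into $r$ pieces and three types of roots, evaluates each type, and matches the resulting lists. This takes three propositions, a corollary, two lemmas and a final computation.
* Cai [4] gave a coordinate-free proof in the language of crystals. It uses Berenstein–Zelevinsky–Littelmann patterns, Littelmann's decomposition of the longest element, and a parametrization of the Weyl group by minimal coset representatives.

Friedberg and Zhang [7] identified the series with Whittaker coefficients of metaplectic Eisenstein series for all odd $n$, by a much longer argument. Friedlander [8] compared the stable coefficients with those of Chinta and Gunnells.

### What is new

The whole proof of the main theorem is Section 3. We first write the stable coefficient as a function of the weight, so that the Weyl group element disappears. It then factors over the coordinates of the weight, and each factor can be read off from two rows of a pattern. No permutation statistics, reduced words or crystals are needed. From [1] we take the definitions, the order in which entries are read, and the one-line observation that a maximal entry cannot be followed by a minimal one, which we reprove.

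Section 4 shows that our hypothesis loses no true case of the original statement. Section 5 treats $n=1$. Neither section is needed for the main proof.

## 2. Definitions and statement

### Notation

As in [1], let $F$ be a number field containing the $2n$-th roots of unity, and let $\mathcal O_S$ be its principal ring of $S$-integers. Let $g_\tau(\cdot,\cdot)$ be the Gauss sum formed with the $\tau$-th power of the $n$-th power residue symbol. Fix a prime $p$ of $\mathcal O_S$, of norm $q$, and put
$$
[d]_\tau=g_\tau(p^{d-1},p^d)\quad(d>0),\qquad [d]_\tau=1\quad(d<0).
$$

The positive roots of $C_r$ are the long roots $2e_i$, with coroots $e_i$, and the short roots $e_i\pm e_j$ $(i<j)$, which equal their coroots. Put $\tau(\alpha)=2$ for long roots and $\tau(\alpha)=1$ for short roots. The simple roots are $\alpha_1=2e_r$ and $\alpha_i=e_{r+1-i}-e_{r+2-i}$ for $i\ge2$. The Weyl group $W$ acts by signed permutations. Our coordinates are those of [1, §4] in reverse order.

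Given $\mathbf l\in\mathbb Z_{\ge0}^r$, let $\lambda$ be the weight with $\lambda\cdot\alpha_i^\vee=l_i$. With $\rho=(r,\dots,1)$, put
$$
\Lambda=\lambda+\rho=(\Lambda_1>\dots>\Lambda_r>0).
$$
We set $\Lambda_2=0$ if $r=1$.

Both series are built from their coefficients at $(p^{\mathbf k};p^{\mathbf l})$ by the same rules of twisted multiplicativity. It is therefore enough to compare these coefficients. We index them by
$$
\nu=\sum_i k_i\alpha_i-\Lambda .
$$

### The stable coefficients

These are defined in [2] by
$$
H_{\rm st}(-w\Lambda)=\prod_{\alpha>0,\ w\alpha<0}[\Lambda\cdot\alpha^\vee]_{\tau(\alpha)}\qquad(w\in W),\tag{1}
$$
and $H_{\rm st}(\nu)=0$ if $\nu$ is not a signed permutation of $\Lambda$.

### The Gelfand–Tsetlin coefficients

Let $A=(A_1>\dots>A_m>0)$ be a row of integers, and put $A_{m+1}=0$. A *block below $A$* is a pair of integer rows
$$
b=(b_1>\dots>b_m\ge0),\qquad a=(a_1>\dots>a_{m-1}>0)
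$$
with $A_j\ge b_j\ge A_{j+1}$ and $b_j\ge a_j\ge b_{j+1}$. Writing $\Sigma$ for the sum of a row, the *weight* of the block is
$$
x=\Sigma A-2\Sigma b+\Sigma a .
$$

We read the entries in the order $b_1,\dots,b_m,a_{m-1},\dots,a_1$, and use the following terms.

| entry | *minimal* if it equals | *maximal* if it equals | *displacement* |
|---|---|---|---|
| $b_j$ | $A_j$ | $A_{j+1}$ | $A_j-b_j$ |
| $a_j$ | $b_{j+1}$ | $b_j$ | $a_j-b_{j+1}$ |

All other entries are *generic*. The *exponent* $c$ of an entry is the sum of the displacements in its block up to and including that entry. Put $\tau=2$ for the entry $b_m$ and $\tau=1$ for the others. The *factor* of an entry is
$$
\begin{cases}
q^c&\text{if it is minimal},\\
[c]_\tau&\text{if it is maximal},\\
q^c(1-q^{-1})&\text{if it is generic and } n\mid\tau c,\\
0&\text{if it is generic and } n\nmid\tau c.
\end{cases}
$$

A *pattern* $P$ is a stack of $r$ blocks. The first lies below $\Lambda$, and each later one lies below the row $a$ of its predecessor. The weight $\nu(P)$ lists the weights of the blocks from top to bottom, and $G(P)$ is the product of all the factors. Finally,
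$$
H(\nu)=\sum_{\nu(P)=\nu}G(P).
$$

This is the definition in [1, §3]. Our patterns are the strict patterns there, and our exponents are the numbers $v_{i,j}$ and $u_{i,j}$. The row-sum formulas for $k_i(P)$ there say that $\sum k_i(P)\alpha_i=\Lambda+\nu(P)$. Positivity of the rows $a$ is implicit in [1]: without it an entry could be both minimal and maximal, and the count $2^rr!$ of stable patterns there would fail.

### The theorem

The stability condition is $n\ge\gcd(n,\tau(\alpha))\,\Lambda\cdot\alpha^\vee$ for all $\alpha>0$. Explicitly,
$$
n\ge\Lambda_1+\Lambda_2\qquad\text{and}\qquad n\ge\gcd(n,2)\,\Lambda_1.\tag{S}
$$

**Theorem 1.** *Let $r,n\ge1$, with $n$ of either parity.*

1. *The map $P\mapsto\nu(P)$ is a bijection from the patterns without generic entries onto $\{-w\Lambda:w\in W\}$. Each such pattern satisfies $G(P)=H_{\rm st}(\nu(P))$.*
2. *If* (S) *holds, every other pattern has $G(P)=0$. Hence $H=H_{\rm st}$.*

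*Consequently, if* (S) *holds at every prime $p$, with $l_i=\operatorname{ord}_p m_i$, then the series $Z_\Psi(\mathbf s;\mathbf m)$ of* [1] *and* [2] *agree coefficient by coefficient.*

The continuation and functional equations of the stable series then transfer to the Gelfand–Tsetlin series, as in [1].

## 3. Proof of Theorem 1

Let $\nu=-w\Lambda$, and substitute $\beta=-w\alpha$ in (1). We have $\nu\cdot\beta^\vee=\Lambda\cdot\alpha^\vee$, which is positive exactly when $\alpha>0$. So the product runs over the roots $\beta>0$ with $\nu\cdot\beta^\vee>0$. Since $[d]_\tau=1$ for $d<0$, we may include all positive roots:
$$
H_{\rm st}(\nu)=\prod_{i=1}^r\Big([\nu_i]_2\prod_{j>i}[\nu_i-\nu_j]_1\,[\nu_i+\nu_j]_1\Big).\tag{2}
$$

**Lemma.** *Let $A=(A_1,\dots,A_m)$ be a subsequence of $\Lambda$.*

*(a) The blocks below $A$ without generic entries consist of one block $B(x)$ of each weight $x\in\{\pm A_1,\dots,\pm A_m\}$. The row $a$ of $B(x)$ is $A$ with $|x|$ deleted, and the product of the factors of $B(x)$ is*
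$$
[x]_2\prod_{j}[x-a_j]_1\,[x+a_j]_1.\tag{3}
$$

*(b) If* (S) *holds, every other block below $A$ has a zero factor.*

*Proof.* (a) A maximal entry is never immediately followed by a minimal one, since this would give $b_j=b_{j+1}$, or $a_{m-1}=0$, or $a_j=a_{j-1}$. So in a block without generic entries, the maximal entries form a final segment, possibly empty. This segment determines the block.

The table lists the $2m$ possibilities. In both lines $1\le k\le m$, and $a$ is $A$ with $A_k$ deleted. The last column is obtained by adding up the displacements, which telescope.

| maximal entries | row $b$ | weight $x$ | exponents of the maximal entries |
|---|---|---|---|
| $b_k,\dots,b_m,a_{m-1},\dots,a_1$ | $(a,0)$ | $A_k$ | $x-a_k,\dots,x-a_{m-1},\ x,\ x+a_{m-1},\dots,x+a_1$ |
| $a_{k-1},\dots,a_1$ | $A$ | $-A_k$ | $x+a_{k-1},\dots,x+a_1$ |

In each line, the last column consists of exactly the positive numbers among $x$ and the $x\pm a_j$, and the exponent $x$ belongs to $b_m$. The minimal entries have exponent $0$ and factor $1$. This proves (3).

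(b) Consider the first generic entry, and let $c$ be its exponent. Keep the earlier entries, and make this entry and all later ones maximal. The result is one of the blocks $B(x)$. Its exponent $d$ at the same place satisfies $0<c<d$.

By the table, $d\le\Lambda_1$ if the place is $b_m$, and $d\le\Lambda_1+\Lambda_2$ otherwise. So (S) gives $0<c<n/\gcd(n,\tau)$. Hence $n\nmid\tau c$, and the factor is zero. ∎

*Proof of Theorem 1.* By (a), a pattern without generic entries is obtained by deleting the entries of $\Lambda$ one at a time, with a choice of sign each time. Its weight $\nu$ is therefore a signed permutation of $\Lambda$, and each signed permutation occurs once.

The row $a$ of the $i$-th block consists of the numbers $|\nu_j|$ with $j>i$. Since (3) is even in each $a_j$, this block contributes the $i$-th factor of (2). This proves part 1.

In any other pattern, the first block containing a generic entry lies below a subsequence of $\Lambda$, by (a). Part 2 now follows from (b). ∎

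## 4. The hypothesis loses nothing

The Stability Assumption of [1] is stated for the highest root $\theta=\sum t_i\alpha_i=2e_1$ alone. It reads
$$
n\ \ge\ \gcd(n,2)\,\Lambda\cdot\theta^\vee\ =\ \gcd(n,2)\sum_i t_i(l_i+1).
$$
For $r\ge2$ the last two expressions are not in fact equal: $\Lambda\cdot\theta^\vee=\Lambda_1$, whereas $\sum t_i(l_i+1)=2\Lambda_1-\Lambda_r$.

Either reading implies $n\ge\gcd(n,2)\Lambda_1$. So a case allowed in [1] but not by (S) must have $n$ odd and $\Lambda_1\le n<\Lambda_1+\Lambda_2$. In every such case the asserted equality is false.

**Proposition 2.** *If $n$ is odd and $\Lambda_1\le n<\Lambda_1+\Lambda_2$, then $H\ne H_{\rm st}$.*

*Proof.* Let $y$ be the smallest entry of $\Lambda$ with $\Lambda_1+y>n$. Then $y\le\Lambda_2$ and $0<n-y<\Lambda_1$. Build a pattern $P_0$ as follows. Delete the entries other than $\Lambda_1$ and $y$, in any order, using blocks $B(x)$ with $x<0$. Below the remaining row $(\Lambda_1,y)$, put the rows
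$$
(\Lambda_1,0),\qquad(n-y),\qquad(n-y).
$$
The only generic entry has exponent $n$, and the Gauss sums $[d]_\tau$ are nonzero. So $G(P_0)\ne0$.

The weight $\nu$ of $P_0$ ends in $(n-\Lambda_1,\ y-n)$. The absolute values of these two numbers add up to less than $\Lambda_1+y$. Thus $\nu$ is not a signed permutation of $\Lambda$, and $H_{\rm st}(\nu)=0$. It remains to show that any pattern $P$ of weight $\nu$ with $G(P)\ne0$ equals $P_0$.

Call $\Sigma A-\Sigma b\ge0$ the *drop* of a block. The drops of a pattern of weight $\nu$ add up to $\frac12(\Sigma\Lambda+\Sigma\nu)$. Computing with $P_0$ shows that this total is $y$.

By Theorem 1(1), $P$ has a generic entry. Take the first one, and compare its block with a block $B(x)$ as in part (b) of the Lemma. The factor is nonzero and $n$ is odd, so $\Lambda_1\le n\le c<d$. By the table, $d>\Lambda_1$ forces $x>0$, forces the entry to lie in the row $a$, and gives $d\le x+\Lambda_1$.

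Our block therefore has the same row $b$ as $B(x)$, so its drop is $x$. Also $x+\Lambda_1>n$, so $x\ge y$. Hence $x=y$, and all other drops vanish.

A block with drop $0$ has $b=A$ and weight $\Sigma a-\Sigma A<0$. Since $\nu_{r-1}\ge0$, our block is the $(r-1)$-st. The earlier blocks have no generic entries, so their weights determine them. The next row is then $(\Lambda_1,0)$, and $\nu_{r-1},\nu_r$ determine the last two entries. Thus $P=P_0$. ∎

For example, take $r=2$, $\mathbf l=(2,0)$ and $n=5$, so that $\Lambda=(4,3)$. The explicit bound $n\ge l_1+1+2(l_2+1)$ of [1] holds. But at $\mathbf k=(3,5)$ the stable coefficient is $0$, while the Gelfand–Tsetlin coefficient is $g_2(p^2,p^3)(q^5-q^4)\ne0$.

## 5. Supplement: the case $n=1$

The second theorem of [1] is deduced there from an identity of Hamel and King [9], by translating patterns into shifted tableaux. The identity also has a bijective proof [10] and a Yang–Baxter proof [11]. We prove it directly, again one block at a time. The method deforms the classical derivation of branching rules from Weyl's determinant. Fischer [6] uses related summations to count halved monotone triangles.

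Let $t$ be an indeterminate. Give a minimal, generic or maximal entry the value $1$, $1+t$ or $t$, respectively. Let $\omega$ denote the product of these values over a block or a pattern. Let $\chi_\lambda$ be the irreducible character of $Sp_{2r}(\mathbb C)$ with highest weight $\lambda$.

**Theorem 3** (Hamel–King).
$$
\sum_P\omega(P)\,z^{\Lambda+\nu(P)}=z^\lambda\chi_\lambda(z)\prod_{\alpha>0}(1+tz^\alpha).
$$

*Proof.* Put $\kappa(y)=(1+ty)/(1-y)$. For integers $M<N$,
$$
y^M+(1+t)\sum_{M<k<N}y^k+t\,y^N=\kappa(y)\,(y^M-y^N).\tag{4}
$$
Let $D_A(z_1,\dots,z_m)=\det(z_i^{-A_j}-z_i^{A_j})$, with $D_\varnothing=1$. Put $\xi_i=z_1/z_i$ and $\eta_i=z_1z_i$. Put $K_1=\kappa(\eta_1)$, and $K_i=\kappa(\xi_i)\kappa(\eta_i)$ for $i\ge2$. We claim that
$$
\sum_{(b,a)\text{ below }A}\omega(b,a)\,z_1^{\Sigma A-2\Sigma b+\Sigma a}\,D_a(z_2,\dots,z_m)=K_1\cdots K_m\,D_A(z_1,\dots,z_m).\tag{5}
$$

*The sum over $a$.* Fix $b$. We have $z_1^{\Sigma a}D_a=\det(\xi_i^{a_j}-\eta_i^{a_j})$, with rows $i=2,\dots,m$. This determinant vanishes if $a$ has a repeated entry or a zero entry. So the $a_j$ may range independently over the intervals $[b_{j+1},b_j]$, and we may sum column by column. By (4), the $(i,j)$ entry becomes $f_i(b_{j+1})-f_i(b_j)$, where
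$$
f_i(k)=\kappa(\xi_i)\,\xi_i^k-\kappa(\eta_i)\,\eta_i^k\qquad(i\ge2).
$$
Put $f_1=1$. The resulting determinant equals $\det(f_i(b_j))_{i,j=1}^m$, as one sees by subtracting adjacent columns of the latter.

*The sum over $b$.* Multiply column $j$ by $z_1^{-2b_j}$. Since $\xi_i\eta_i=z_1^2$, its entries become
$$
\eta_1^{-b_j}\quad(i=1),\qquad \kappa(\xi_i)\,\eta_i^{-b_j}-\kappa(\eta_i)\,\xi_i^{-b_j}\quad(i\ge2).
$$
The determinant vanishes if $b$ has a repeated entry, so we may again sum column by column. Apply (4) with $M=-A_j$ and $N=-A_{j+1}$. The $(i,j)$ entry becomes $K_i\,\big(h_i(A_j)-h_i(A_{j+1})\big)$, where
$$
h_i(k)=\eta_i^{-k}-\xi_i^{-k}=z_1^{-k}(z_i^{-k}-z_i^k).
$$
This includes $i=1$, because $\xi_1=1$. Since $h_i(A_{m+1})=h_i(0)=0$, adding to each column all the later ones gives $K_1\cdots K_m\,z_1^{-\Sigma A}D_A$. This proves (5).

Iterating (5) gives
$$
\sum_P\omega(P)\,z^{\nu(P)}=D_\Lambda\prod_{\alpha>0}\kappa(z^\alpha).
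$$
Weyl's character formula $D_\Lambda=\chi_\lambda\,z^{-\rho}\prod_{\alpha>0}(1-z^\alpha)$ finishes the proof. ∎

**Corollary 4.** *Let $n=1$, and choose $z$ with $z^{\alpha_i}=q^{1-2s_i}$. Then*
$$
\sum_{\mathbf k}H(p^{\mathbf k};p^{\mathbf l})\,q^{-2\mathbf k\cdot\mathbf s}=z^\lambda\chi_\lambda(z)\prod_{\alpha>0}(1-q^{-1}z^\alpha).\tag{6}
$$

*Proof.* Put $t=-1/q$. For $n=1$ we have $[c]_\tau=-q^{c-1}$ when $c>0$. So $G(P)=q^E\omega(P)$, where $E$ is the sum of all the exponents of $P$. By Theorem 3, it suffices to show that $E=\sum k_i$.

In one block, let $v_j$ and $u_j$ be the exponents of $b_j$ and $a_j$, and put $u_m=v_m$. The definitions give
$$
v_1+u_1=A_1+x,\qquad (v_j+u_j)-(v_{j-1}+u_{j-1})=A_j-a_{j-1}\quad(j\ge2).
$$
Equivalently,
$$
v_m\cdot2e_m+\sum_{j<m}(v_j+u_j)(e_j-e_{j+1})=A+(x,-a_1,\dots,-a_{m-1}).
$$
Place this identity in the last $m$ coordinates of $\mathbb Z^r$, and sum over the blocks. The right side telescopes to $\Lambda+\nu(P)=\sum k_i\alpha_i$. The left side is a combination of simple roots whose coefficients add up to $E$. ∎

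For $n=1$ the coefficients are multiplicative, so (6) is the Euler factor of the series at $p$. By the Casselman–Shalika formula [5, Theorem 5.4], the right side of (6) is the unramified Whittaker integral on $SO_{2r+1}(F_p)$ for an additive character of orders $l_1,\dots,l_r$ on the simple root groups. The standard unfolding of the Eisenstein series then gives [1, Theorem 2]. These two automorphic inputs are used exactly as in [1], and we do not reprove them.
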